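# Left-right Artin approximation for analytic morphisms: a short proof for finite singularity type, and a counterexample for weakly-finite singularity type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theorem 5.1 of Kerner [K1] asserts that formal left-right equivalences of an analytic morphism $f:X\to Y$ can be approximated by analytic ones whenever some higher critical locus $Crit_r$ is finite over $Y$.

For $r\le1$ (finite morphisms and morphisms of finite singularity type) we give a short proof, with arbitrary singularities of $X,Y$. The idea is to make the source and the target finite over one auxiliary ring. No automorphisms have to be lifted, so the lifting hypothesis imposed in positive characteristic can be dropped.

For $r=2$ the assertion is false. We construct two maps $(\mathbb C^{14},o)\to(\mathbb C^7,o)$ that satisfy its hypothesis and are formally, but not analytically, equivalent.

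## 1. Introduction

### 1.1. The left-right AP

Take analytic morphisms of scheme-germs $f:X\to Y$ and $\tilde f:\tilde X\to\tilde Y$, and consider the equation
$$\Phi_Y\circ f=\tilde f\circ\Phi_X \tag{1}$$
for unknown morphisms $\Phi_X:X\to\tilde X$ and $\Phi_Y:Y\to\tilde Y$. A solution consisting of isomorphisms is an *equivalence*. The left-right Artin approximation, $\mathscr{LR}$.AP, asks whether a formal solution agrees, to any prescribed order, with an analytic one. Artin's theorem does not answer this directly, because $\Phi_X$ and $\Phi_Y$ live over different rings.

### 1.2. The known results

- Shiota proved $\mathscr{LR}$.AP for Nash maps $(\mathbb R^n,o)\to(\mathbb R^m,o)$, [S2, Theorem 4], and for real-analytic maps of finite singularity type, [S1, Fact 1.7]. Using Gabrielov's example, he showed that it fails for general analytic maps, [S1, Fact 1.4].
- Kerner treated singular germs in any characteristic. He obtained the Nash case directly from the nested Artin approximation, [K1, Theorem 3.4], and we have nothing to add there. In the analytic case he proved $\mathscr{LR}$.AP for finite morphisms, [K1, Theorem 3.5].
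- His Theorem 5.1 asserts $\mathscr{LR}$.AP, for equivalences, for morphisms of *weakly-finite singularity type*: those with $Crit_r\to Y$ finite for some $r$ (see §2.3). For $char>0$ it assumes that certain derivations can be integrated and that certain automorphisms can be lifted. The theorem is recalled in [K2], and its case $r\le1$ is used in [K3].

### 1.3. Results

Theorem 5.1 of [K1] cannot be proved for all $r$. We prove it for $r\le1$ and disprove it for $r=2$, hence for every $r\ge2$.

- **Theorem 4.2.** *Let $f$ be finite or of finite singularity type. Then every formal equivalence is approximated by analytic ones.* (For non-finite $f$, singular $X$ and $char>0$ we keep the integrability hypothesis of [K1]. The lifting hypothesis is not needed.)
- **Corollary 3.3** recovers [K1, Theorem 3.5], including its left, inverse and Płoski versions.
- **Theorem 5.2.** *There exist dominant maps $(\mathbb C^{14},o)\to(\mathbb C^7,o)$ of weakly-finite singularity type, with $r=2$, that are formally but not analytically equivalent.*

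Proposition 5.4 records what we can prove for $r\ge2$ under modified hypotheses.

### 1.4. About the proofs

The proof in [K1] first matches the critical loci and discriminants of the two maps. It then solves (1) on thickenings of these loci, lifts the resulting automorphisms to $X$ and $Y$, and concludes by right determinacy. The lifting step is needed because $X$ is not finite over $Y$.

We replace everything before the last step by one observation. Suppose $V(\gamma)\subseteq X$ is finite over $Y$, where $\gamma=(\gamma_1,\dots,\gamma_k)$. Then both maps
$$X\xrightarrow{\ (f,\gamma)\ }(\Bbbk^{m+k},o)\xleftarrow{\ (y,0)\ }Y$$
are finite, and over $V(\gamma)$ they commute with $f$. So the ordinary Artin theorem on $(\Bbbk^{m+k},o)$ gives morphisms, defined on the whole of $X$ and $Y$, that solve (1) modulo $(\gamma)$.

This construction is a coordinate version of pinching $X$ along $V(\gamma)\to Y$, cf. [F]. Writing equations through a module presentation is borrowed from [K1, Theorem 3.5]. The determinacy step, Lemma 4.1, is essentially [K1, Lemma 4.11], whose smooth case goes back to Tougeron [T]. We prove it in full, by the same method.

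## 2. Definitions and preliminaries

### 2.1. Notation and conventions

**i.** As in [K1], $\Bbbk$ is a field complete for a non-trivial norm, or a Henselian DVR containing a field. The rings $\Bbbk\{x\}$ of analytic power series form a Weierstrass system in the sense of [DL, §1]. In particular, they are Noetherian and local, and they admit differentiation and substitution. Hats denote completions and $\mathfrak m$ denotes maximal ideals.

**ii.** The germs $X,Y$ have local rings $R_X=\Bbbk\{x\}/J_X$ and $R_Y=\Bbbk\{y\}/J_Y$, with $y=(y_1,\dots,y_m)$. A morphism $f:X\to Y$ is a tuple $f\in\mathfrak m R_X^{\oplus m}$ with $J_Y(f)=0$. A formal morphism is such a tuple over $\hat R_X$. Congruences of morphisms are congruences of tuples. By Taylor's formula, $g\equiv f$ mod $I$ implies $\Phi\circ g\equiv\Phi\circ f$ mod $I$.

**iii.** The image $f(Z)$ of a subgerm $Z\subseteq X$ is defined by the kernel of $R_Y\to R_Z$. The morphism is dominant if $f(X)=Y$. For $R=\Bbbk\{x\}/J$ we put $R\{U\}=\Bbbk\{x,U\}/(J)$.

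**iv.** In [K1] the roles of $f$ and $\tilde f$ in (1) are exchanged. For equivalences this is immaterial: if two isomorphisms agree modulo $\mathfrak m^d$, then so do their inverses.

### 2.2. The classical tools

Besides the Artin–Rees lemma we use the following results.

**(W)** (Weierstrass finiteness, see [DL, §1].) Let $S\to R$ be a local homomorphism of analytic $\Bbbk$-algebras. If $b_1,\dots,b_p$ span $R/\mathfrak m_SR$ over the residue field, then they generate the $S$-module $R$.

**(AP)** ([A], [DL, Theorem 1.1].) Let $F$ be a vector over $\Bbbk\{x,U\}$. Let $\hat U$ be a formal solution of $F(x,U)=0$ with entries in the maximal ideal. Then for every $d$ there is an analytic solution $U\equiv\hat U$ mod $\mathfrak m^d$.

**(APP)** (Płoski [P]; see [K1, §2.2.iv].) In the same situation there is an analytic solution $U(x,\zeta)$ with free parameters $\zeta$, such that $\hat U=U(x,\hat\zeta(x))$ for some formal $\hat\zeta$ with entries in the maximal ideal. This is used only in Corollary 3.3.iii.

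**Remark 2.1.**

**i.** (AP) and (APP) also apply to a condition $F(x,U)\in M$, where $M\subseteq\Bbbk\{x\}^{\oplus p}$ is a submodule. Indeed, write it as $F=\sum V_j\mu_j$, with generators $\mu_j$ of $M$ and new unknowns $V_j$, shifted by constants if necessary. In particular, they apply to equations and congruences in $R_X$.

**ii.** An analytic morphism $\Phi:X\to\tilde X$ that agrees modulo $\mathfrak m^2$ with a formal isomorphism is an isomorphism. Indeed, $\Phi^\sharp(\mathfrak m_{\tilde X})$ generates $\mathfrak m_X$, so $\Phi^\sharp:R_{\tilde X}\to R_X$ is onto by (W). Its completion is a surjection between isomorphic Noetherian rings, hence injective.

### 2.3. The critical loci

We recall Definitions 4.5, 4.13, 4.15 and 4.17 of [K1]. Let $Q=(Q_1,\dots,Q_l)$ generate $J_Y$, let $Q'$ be the Jacobian matrix, and put $Der_X=Der_\Bbbk(R_X)$. Define
$$L=Q'(f):R_X^{\oplus m}\to R_X^{\oplus l},\qquad T_f=\ker L,\qquad \mathscr C_f=T_f/Der_X(f).$$
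Let $f$ be dominant. Start from $Crit_0=X$ and $\mathscr C_1=\mathscr C_f$. For $j\ge1$:

- $Crit_j$ is the support of $\mathscr C_j$, with the reduced structure, and $\Delta_j=f(Crit_j)$.
- Let $f_|:Crit_j\to\Delta_j$ be the restriction. Then $\mathscr C_{j+1}$ is the quotient of $T_{f_|}$ by the restrictions of the vectors $\xi(f)$, where $\xi\in Der_X$ preserves the ideals $Fitt_0(\mathscr C_1),\dots,Fitt_0(\mathscr C_j)$.

The morphism is of *weakly-finite singularity type* if $Crit_r\to Y$ is finite for some $r$. It is of *finite singularity type* if this holds for $r=1$.

### 2.4. The integrability condition

Put $\mathfrak a=\mathfrak m\cap Fitt_0(\mathscr C_f)$, so that $\mathfrak a T_f\subseteq Der_X(f)$. Every $\xi\in\mathfrak a^\nu Der_X$ satisfies
$$\xi(R_X)\subseteq\mathfrak a^\nu,\qquad \xi(\mathfrak a^j)\subseteq\mathfrak a^{j+\nu-1}.\tag{2}$$
We use the following condition.

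**(Int)** *There is $\nu_0\ge2$ such that, for all $\nu\ge\nu_0$ and $\xi\in\mathfrak a^\nu Der_X$, some analytic morphism $\Phi:X\to X$ satisfies $\Phi\equiv x+\xi(x)$ mod $\mathfrak a^{2\nu-1}$.*

It holds in each of these cases.

- If $J_X=0$, take $\Phi=x+\xi(x)$.
- If $char=0$, take $\nu_0=2$. By (2) the series $e^\xi(x)$ converges to a formal morphism with the required congruence, and (AP) gives an analytic one.
- If $char>0$, then [K1, Theorem 5.1] assumes that for $\nu\gg1$ there is an automorphism congruent to $x+\xi(x)$ modulo $\xi(\xi(\mathfrak m))$. By (2) this implies (Int).

## 3. Approximation along a subgerm that is finite over the target

**Lemma 3.1.** *Let an analytic algebra $R$ be finite over $S=\Bbbk\{s\}$, and let $F\in R\{U\}$. There exist a vector $G\in S\{U\}^{\oplus p}$ and a submodule $M\subseteq S^{\oplus p}$ such that, for every tuple $U$ with entries in $\mathfrak m_S$,*
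$$F(U)=0\ \text{ in }R\iff G(U)\in M.$$
*The same holds over the completions, with the same $G$.*

*Proof.* Take generators $b_1,\dots,b_p$ of the $S$-module $R$, and the corresponding exact sequence $0\to M\to S^{\oplus p}\to R\to0$. It remains exact after completion. Since $R\{U\}/\mathfrak m_{S\{U\}}R\{U\}=R/\mathfrak m_SR$, the $b_i$ generate $R\{U\}$ over $S\{U\}$, by (W). Write $F=\sum G_ib_i$. ∎

Together with Remark 2.1.i, this shows that (AP) holds for systems whose unknowns lie in $S$ and whose equations are imposed in several different finite $S$-algebras.

**Proposition 3.2.** *Let $I\subseteq\mathfrak m_X$ be an ideal such that $R_X/I$ is finite over $R_Y$. Let $(\hat\Phi_X,\hat\Phi_Y)$ be a formal solution of (1). For every $d$ there exist analytic morphisms $\Phi_X:X\to\tilde X$ and $\Phi_Y:Y\to\tilde Y$, congruent to $\hat\Phi_X$ and $\hat\Phi_Y$ modulo $\mathfrak m^d$, such that*
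$$\Phi_Y\circ f\equiv\tilde f\circ\Phi_X \mod I.$$

*Proof.* Let $I=(\gamma_1,\dots,\gamma_k)$ and $S=\Bbbk\{y,z_1,\dots,z_k\}$. Define
$$S\to R_Y,\quad (y,z)\mapsto(y,0),\qquad\qquad S\to R_X,\quad (y,z)\mapsto(f,\gamma).$$
The first homomorphism is onto. The second is finite by (W), because $R_X/\mathfrak m_SR_X=R_X/(I+\mathfrak m_YR_X)$ has finite length. The two induced homomorphisms $S\to R_X/I$ coincide.

Let $b_1,\dots,b_p$ generate $R_X$ over $S$. The ideal $\mathfrak m_SR_X$ contains a power of $\mathfrak m_X$, so some analytic tuple $v$ is congruent to $\hat\Phi_X$ modulo $\mathfrak m_S\hat R_X$. We look for the morphisms in the form
$$\Phi_Y=U_0\cdot1_{R_Y},\qquad \Phi_X=v+\sum_{i=1}^pU_ib_i,$$
where $U_0,\dots,U_p$ are tuples with entries in $\mathfrak m_S$. The given formal morphisms have this form, for some tuples $\hat U_i$ with entries in $\mathfrak m_{\hat S}$. The required conditions are:
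$$\begin{aligned}
J_{\tilde Y}(U_0)&=0&&\text{in }R_Y,\\
J_{\tilde X}\big(v+\textstyle\sum U_ib_i\big)&=0&&\text{in }R_X,\\
U_0-\tilde f\big(v+\textstyle\sum U_ib_i\big)&=0&&\text{in }R_X/I.
\end{aligned}\tag{3}$$
The first two say that $\Phi_Y$ and $\Phi_X$ are morphisms. The third is the congruence, since $U_0(f,\gamma)\equiv U_0(f,0)=\Phi_Y\circ f$ mod $I$.

The tuples $\hat U_i$ solve (3), and all three rings are finite over $S$. Lemma 3.1 and (AP) give an analytic solution with $U_i\equiv\hat U_i$ mod $\mathfrak m_S^d$. ∎

**Corollary 3.3.** *Let $f$ be finite.*

**i.** *Every formal solution of (1), invertible or not, is approximated by analytic solutions. If $\hat\Phi_X=Id$, then one can keep $\Phi_X=Id$.*

**ii.** *Every formal relation $\hat P(f)=0$ is approximated by analytic relations.*

**iii.** *In both cases the formal solution is a specialization of an analytic solution with free parameters.*

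*Proof.* **i.** Take $I=0$, so that $S=\Bbbk\{y\}$. If $\hat\Phi_X=Id$, take $v=x$ and omit $U_1,\dots,U_p$.

**ii.** Apply part i with $\tilde X=X$, $\tilde Y=(\Bbbk^1,o)$, $\tilde f=0$, $\hat\Phi_X=Id$ and $\hat\Phi_Y=\hat P$.

**iii.** Use (APP) in place of (AP). For each equation $F$ of (3) we get $G(U(y,\zeta))\in M\cdot S\{\zeta\}$, in the notation of Lemma 3.1. Hence $F(U(y,\zeta))=0$ in $R\{\zeta\}$. The formal solution is recovered by putting $\zeta=\hat\zeta(y)$ on $Y$ and $\zeta=\hat\zeta(f)$ on $X$. ∎

## 4. $\mathscr{LR}$.AP for morphisms of finite singularity type

**Lemma 4.1.** *Assume (Int). For every $d\ge2$ there exists $N$ with the following property. If a morphism $g:X\to Y$ satisfies $g\equiv f$ mod $\mathfrak a^N$, then $g\circ\Theta=f$ for an analytic automorphism $\Theta\equiv Id$ mod $\mathfrak m^d$.*

*Proof.* By the Artin–Rees lemma there is $c\ge1$ such that, for all $j\ge c$,
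$$\mathfrak a^jR_X^{\oplus l}\cap\operatorname{Im}L\subseteq\mathfrak a^{j-c}\operatorname{Im}L,\qquad \mathfrak a^jR_X^{\oplus m}\cap T_f\subseteq\mathfrak a^{j-c+1}T_f.\tag{4}$$
Take any $N\ge2c+\max(d,\nu_0)$, and put $h=f-g$.

**Step 1.** Since $Q(f)=Q(g)=0$, Taylor's formula gives $Lh\equiv0$ mod $\mathfrak a^{2N}$. By (4) we have $Lh=Lh_1$ for a vector $h_1$ with entries in $\mathfrak a^{2N-c}\subseteq\mathfrak a^{N+1}$. Therefore
$$h-h_1\in\mathfrak a^NR_X^{\oplus m}\cap T_f\subseteq\mathfrak a^{N-c+1}T_f\subseteq\mathfrak a^{N-c}Der_X(f).$$
Thus $h\equiv\xi(f)$ mod $\mathfrak a^{N+1}$ for some $\xi\in\mathfrak a^{N-c}Der_X$.

**Step 2.** Let $\Phi_N$ be the morphism that (Int) assigns to $\xi$. It satisfies $\Phi_N\equiv Id$ mod $\mathfrak a^{N-c}$. We have $2(N-c)-1\ge N+1$, and $\xi(h)\equiv0$ mod $\mathfrak a^{N+1}$ by (2). Hence
$$g\circ\Phi_N\equiv g+\xi(g)\equiv g+\xi(f)\equiv f\mod\mathfrak a^{N+1}.$$

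Repeat this with $g\circ\Phi_N$ and $N+1$, and so on. The compositions $\Phi_N\circ\Phi_{N+1}\circ\cdots$ converge to a formal morphism $\hat\Theta\equiv Id$ mod $\mathfrak m^d$ with $g\circ\hat\Theta=f$. Apply (AP) to the equations $J_X(\Theta)=0$ and $g(\Theta)=f$ in $R_X$. The resulting $\Theta$ is invertible by Remark 2.1.ii. ∎

**Theorem 4.2.** *Suppose that $f$ is finite, or that $f$ is of finite singularity type and satisfies (Int). Then for every formal equivalence $(\hat\Phi_X,\hat\Phi_Y)$ of $f$ with $\tilde f$, and every $d\ge2$, there is an analytic equivalence congruent to it modulo $\mathfrak m^d$.*

*Proof.* The finite case follows from Corollary 3.3 and Remark 2.1.ii.

Otherwise take $N$ from Lemma 4.1. The ring $R_X/\sqrt{\mathfrak a}$ is $R_{Crit_1}$, or the residue field if $Crit_1$ is empty. So it is finite over $R_Y$, and hence so is $R_X/\mathfrak a^N$.

Proposition 3.2 gives analytic morphisms $\Psi\equiv\hat\Phi_X$ and $\Phi_Y\equiv\hat\Phi_Y$ mod $\mathfrak m^d$, with $\Phi_Y\circ f\equiv\tilde f\circ\Psi$ mod $\mathfrak a^N$. They are isomorphisms by Remark 2.1.ii. Thus
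$$g:=\Phi_Y^{-1}\circ\tilde f\circ\Psi\equiv f\mod\mathfrak a^N.$$
Lemma 4.1 gives $g\circ\Theta=f$. Put $\Phi_X=\Psi\circ\Theta$. ∎

By §2.4, this contains the cases $r=0,1$ of [K1, Theorem 5.1], in every characteristic.

## 5. Morphisms of weakly-finite singularity type

### 5.1. The Osgood–Gabrielov series

Put $\varphi(u)=(u_1,\,u_1u_2,\,u_1e^{u_2})$ and $t=(t_1,t_2,t_3)$. The next lemma is due to Osgood [O] and Gabrielov [G]. We include a proof.

**Lemma 5.1.** *The substitution $t=\varphi(u)$ is injective on $\mathbb C[[t]]$. There is a divergent series $\hat a\in(t)^2\subset\mathbb C[[t]]$ for which $h(u):=\hat a(\varphi(u))$ converges.*

*Proof.* A form $P_d$ of degree $d$ is sent to $u_1^dP_d(1,u_2,e^{u_2})$. Injectivity follows, because $u_2$ and $e^{u_2}$ are algebraically independent.

The forms of degree $d$ make up a space of dimension $(d+1)(d+2)/2$. So we can choose $P_d\ne0$ such that $P_d(1,u_2,e^{u_2})$ vanishes at $u_2=0$ to order at least $d^2/2$. Scale it so that the absolute values of its coefficients sum to $1$.

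Then $|P_d(1,u_2,e^{u_2})|\le e^d$ for $|u_2|\le1$. By the Schwarz lemma it is at most $e^d2^{-d^2}$ for $|u_2|\le1/4$. The series $\hat a=\sum_{d\ge2}2^{d^2}P_d$ diverges, while $\hat a\circ\varphi$ converges for $|u_1|<1/e$, $|u_2|<1/4$. ∎

### 5.2. The counterexample

On $(\mathbb C^{14},o)$ take coordinates $t,w\in\mathbb C^3$ and $u,z,p,q\in\mathbb C^2$. On $(\mathbb C^7,o)$ take coordinates $(t,z,s_1,s_2)$. For a function $H(t,u,w)$ define
$$f_H=\big(t,\ z,\ z_1q_1+z_2q_2,\ z_1^2p_1+z_2^2p_2+z_1z_2H\big).$$
Let $f$ and $\tilde f$ be the maps corresponding to
$$H=w\cdot(t-\varphi(u)),\qquad\tilde H=w\cdot(t-\varphi(u))+h(u).$$
The last component carries the divergence. The preceding one hides it from the Fitting ideal.

**Theorem 5.2.** *The maps $f,\tilde f$ are dominant and of weakly-finite singularity type, with $r=2$. They are formally equivalent, but not analytically equivalent.*

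*Proof.*

**Step 1** (the critical loci). This step is valid for any $H$. Put $K_H=(\partial_uH,\partial_wH)$. The columns $\partial_t,\partial_z$ of the Jacobian matrix eliminate the first five generators of its cokernel. The remaining columns give
$$\mathscr C_{f_H}\cong R_X/(z_1,z_2)\ \oplus\ R_X/\mathfrak b_H,\qquad\mathfrak b_H=(z_1^2,z_2^2)+z_1z_2K_H.$$
Consequently
$$Ann(\mathscr C_{f_H})=\mathfrak b_H,\qquad Fitt_0(\mathscr C_{f_H})=(z_1,z_2)\cdot\mathfrak b_H=(z_1,z_2)^3.$$
So $f_H$ is generically a submersion, hence dominant, and $Crit_1=V(z)$.

On $Crit_1$ the map is the projection to $\Delta_1=(\mathbb C^3_t,o)$. The derivations $\partial_{t_i}$ preserve the Fitting ideal (and its radical), and the vectors $\partial_{t_i}f_H$ restrict to a basis of $T_{f_|}$. Thus $\mathscr C_2=0$. Hence $Crit_2$ is empty, and in particular finite over the target. (This is also the situation of [K1, Example 4.18.iv].)

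**Step 2** (the formal equivalence). Write $\hat a(t)-\hat a(\varphi(u))=\hat b(t,u)\cdot(t-\varphi(u))$. Here $\hat b(o)=0$, since $\hat a\in(t)^2$. Define
$$\hat\Phi_X:\ w\mapsto w+\hat b(t,u),\qquad\hat\Phi_Y:\ s_2\mapsto s_2+z_1z_2\hat a(t),$$
with all other coordinates fixed. Then $\tilde H\circ\hat\Phi_X=H+\hat a(t)$, and therefore $\hat\Phi_Y\circ f=\tilde f\circ\hat\Phi_X$.

**Step 3** (no analytic equivalence). We have $H\in(\partial_wH)\subseteq K_H$, so $s_2\circ f\in\mathfrak b_H=Ann(\mathscr C_f)$.

Suppose $(\Phi_X,\Phi_Y)$ is an analytic equivalence. By the chain rule, $\Phi_X$ identifies $Ann(\mathscr C_f)$ with $Ann(\mathscr C_{\tilde f})$. So the analytic function $P=s_2\circ\Phi_Y^{-1}$ satisfies
$$P\circ\tilde f\in\mathfrak b_{\tilde H},\qquad dP(o)\ne0.$$

The ideal $K_{\tilde H}$ is generated by the entries of $t-\varphi(u)$ and by the elements $\partial_{u_j}h-w\cdot\partial_{u_j}\varphi$. Since $h=\hat a\circ\varphi$, they all vanish under the formal substitution $t=\varphi(u)$, $w=(\nabla\hat a)(\varphi(u))$. This substitution gives
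$$P\big(\varphi(u),\ z,\ z_1q_1+z_2q_2,\ z_1z_2\,\hat a(\varphi(u))\big)\equiv0\mod(z_1^2,z_2^2).$$
Expand in the variables $z,q$, and take the coefficients of the monomials $1$, $z_i$, $z_1q_1$ and $z_1z_2$. By the injectivity in Lemma 5.1, the following identities hold in $\mathbb C[[t]]$ at $z=s=0$:
$$P=0,\qquad\partial_{z_i}P=0,\qquad\partial_{s_1}P=0,\qquad\partial_{z_1}\partial_{z_2}P+\hat a\cdot\partial_{s_2}P=0.$$
Since $dP(o)\neq0$, the first three force $\partial_{s_2}P(o)\ne0$. The last one then shows that $\hat a$ converges, a contradiction. ∎

**Remark 5.3.**

**i.** The emptiness of $Crit_2$ is not essential. Add an embedded point to the source, $R_{X'}=R_X[\epsilon]/(\epsilon^2,\epsilon\,\mathfrak m_X)$, and keep the formulas for $f,\tilde f$. The relations $\epsilon x_i=0$ force every derivation to send the coordinates $x_i$ of $X$ into $\mathfrak m_{X'}$, and all such values occur.

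So the Fitting ideal becomes $\mathfrak m_{X'}^7\cdot(z)^3$, and $Crit_1\to\Delta_1$ is unchanged. The derivations in $\mathfrak m_{X'}\partial_{t_i}$ preserve this ideal and its radical. Hence $\mathscr C_2\cong\mathbb C^3$ and $Crit_2=\{o\}$.

The formal equivalence extends by $\epsilon\mapsto\epsilon$. An analytic equivalence would restrict to one on $X=X'_{red}$, so none exists.

**ii.** The step of [K1] that fails is Lemma 4.16, the determinacy by higher critical loci. It would make $f$ and $\tilde f$ right equivalent. Its proof repeats, on an infinitesimal neighborhood of $Crit_j$, an argument established on the reduced $Crit_j$. But the critical locus of the restricted map can grow under this thickening.

### 5.3. What remains true for $r\ge2$

Let $char=0$ and fix $d\ge2$. We thicken each locus *before* computing the next one. Start from $Z_0=X$, and suppose $Z_0\supseteq\dots\supseteq Z_j$ are constructed.

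Let $f_j:Z_j\to f(Z_j)$ be the restriction of $f$. Let $D_j\subseteq Der_X$ consist of the derivations preserving the ideals of $Z_0,\dots,Z_j$. Put
$$\mathfrak a_j=\mathfrak m\cap Fitt_0\big(T_{f_j}/D_j(f_j)\big)\subset R_X,\qquad Z_{j+1}=Z_j\cap V(\mathfrak a_j^{N_j}),$$
with the scheme structure. Here $N_j\ge2c_j+d$, where $c_j$ is the constant in (4) for $f_j$ and $\mathfrak a_j$.

**Proposition 5.4.** *Suppose $Z_r$ is finite over $Y$. Suppose a formal equivalence of $f$ with $\tilde f$ carries $Z_j$ and $f(Z_j)$, for all $j<r$, onto the completions of analytic subgerms $\tilde Z_j$ and $\tilde\Delta_j$. Then it agrees modulo $\mathfrak m^d$ with an analytic equivalence.*

*Proof.* Take the system (3) for the ideal of $Z_r$. Add the conditions $\Phi_X(Z_j)\subseteq\tilde Z_j$ and $\Phi_Y(f(Z_j))\subseteq\tilde\Delta_j$ for $j<r$. These are equations in the finite $S$-algebras $R_{Z_j}$ and $R_{f(Z_j)}$, so Lemma 3.1 and (AP) still apply. By Remark 2.1.ii the resulting morphisms are isomorphisms and the inclusions are equalities.

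We also have $\tilde f(\tilde Z_j)\subseteq\tilde\Delta_j$, as this holds after completion. Thus $g=\Phi_Y^{-1}\circ\tilde f\circ\Phi_X$ agrees with $f$ on $Z_r$ and maps $Z_j$ into $f(Z_j)$ for all $j<r$.

We descend on $j$. Suppose $g=f$ on $Z_{j+1}$ and $g(Z_i)\subseteq f(Z_i)$ for $i\le j$. Run the proof of Lemma 4.1 for the two maps $Z_j\to f(Z_j)$.

Step 1 uses only (4) and the inclusion $\mathfrak a_jT_{f_j}\subseteq D_j(f_j)$, so it yields $\xi\in\mathfrak a_j^{N-c_j}D_j$. The formal automorphism $e^\xi$ of $X$ preserves $Z_0,\dots,Z_j$. Hence this condition can be added in each use of (AP), both in §2.4 and in Step 2.

We obtain an analytic automorphism $\Theta\equiv Id$ mod $\mathfrak m^d$ of $X$ that preserves $Z_0,\dots,Z_j$ and satisfies $g\circ\Theta=f$ on $Z_j$. Replace $g$ by $g\circ\Theta$ and $\Phi_X$ by $\Phi_X\circ\Theta$. At $j=0$ we get $g=f$. ∎

## References

[A] M. Artin, *On the solutions of analytic equations*, Invent. Math. 5 (1968), 277–291.

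[DL] J. Denef, L. Lipshitz, *Ultraproducts and approximation in local rings II*, Math. Ann. 253 (1980), 1–28.

[F] D. Ferrand, *Conducteur, descente et pincement*, Bull. Soc. Math. France 131 (2003), 553–585.

[G] A. M. Gabrielov, *Formal relations between analytic functions*, Funct. Anal. Appl. 5 (1971), 318–319.

[K1] D. Kerner, *Results on left-right Artin approximation for algebraic morphisms and for analytic morphisms of weakly-finite singularity type*, arXiv:2310.01521.

[K2] D. Kerner, *Further results on Artin approximation, for group-actions on mapping-germs Maps(X,Y) and for quivers of maps*, arXiv:2504.03414.

[K3] D. Kerner, *Equivalence of germs (of mappings and sets) over $\Bbbk$ vs that over $\mathbb K$*, arXiv:2504.10922.

[O] W. F. Osgood, *On functions of several complex variables*, Trans. Amer. Math. Soc. 17 (1916), 1–8.

[P] A. Płoski, *Note on a theorem of M. Artin*, Bull. Acad. Polon. Sci. 22 (1974), 1107–1109.

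[S1] M. Shiota, *Relation between equivalence relations of maps and functions*, in: Real analytic and algebraic singularities, Pitman Res. Notes Math. 381 (1998), 114–144.

[S2] M. Shiota, *Analytic and Nash equivalence relations of Nash maps*, Bull. London Math. Soc. 42 (2010), 1055–1064.

[T] J.-C. Tougeron, *Idéaux de fonctions différentiables*, Springer, 1972.
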